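\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newtheorem{observation}{Observation}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weighted Popular Matchings in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applicants with positive weights rank the jobs they find acceptable, possibly with ties. A matching of applicants to jobs is \emph{popular} if no other matching beats it in a weighted vote of the applicants. Mestre showed how to find a popular matching, or decide that there is none, in $O(\min(k\sqrt{n},n)\,m)$ time on a graph with $n$ vertices and $m$ edges, where $k$ is the number of distinct weights.

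We remove the dependence on $k$. A combinatorial algorithm solves the problem in $O(\sqrt{n}\,m)$ time. A second deterministic algorithm runs in $m^{1+o(1)}$ time, which is optimal up to the $m^{o(1)}$ factor; it also allows capacities on the jobs and finds a popular matching of minimum cost. Its main ingredient is a method for keeping track, as applicants arrive online, of exactly which jobs are filled by every maximum matching.
\end{abstract}

\section{Introduction}

Suppose that jobs are to be handed out to applicants, and that only the applicants have preferences. The input is a bipartite graph $H=(A,J,E)$ with $n$ vertices, none of them isolated, and $m$ edges. Each applicant $x\in A$ has a weight $w(x)>0$ and a \emph{preference list}, which arranges the neighbors of $x$ into \emph{tie classes} from best to worst. Any job on the list is better than no job. Each job $p\in J$ has a positive integer \emph{capacity} $c(p)$. A \emph{matching} is a set of edges containing at most one edge at each applicant and at most $c(p)$ edges at each job $p$. In the classical problem all capacities are one.

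Two matchings are compared by a vote. The \emph{satisfaction} of $M'$ with respect to $M$ is the total weight of the applicants who are better off in $M'$, less the total weight of those who are better off in $M$. We call $M$ \emph{popular} if no matching has positive satisfaction with respect to it. The weights let a housing authority or a school district express priorities among the people it serves. An instance may have no popular matching, so an algorithm must either produce one or report that there is none.

Popularity goes back to G\"ardenfors \cite{G75}. For equal weights and unit capacities, Abraham et al.\ \cite{AIKM07} solved the problem in $O(n+m)$ time when the lists are strict and in $O(\sqrt n\,m)$ time when they have ties. Mestre \cite{M14} introduced the weights. He kept the linear bound for strict lists, and with ties he obtained $O(\min(k\sqrt n,n)\,m)$, where $k$ is the number of distinct weights. His algorithm solves one matching problem per weight, and the graph of each problem is known only after the previous one has been solved. Substituting the almost-linear time flow algorithms \cite{CKLPPS22,BCKLPPSS23} therefore gives $k\,m^{1+o(1)}$. As far as we know, nothing better has been shown. In particular, when the weights are all different the bound has remained $O(nm)$.

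In this paper we show that the factor $k$ is unnecessary. Our main result, Theorem~\ref{thm:main}, is a deterministic $m^{1+o(1)}$ time algorithm for arbitrary weights, ties and capacities. Given polynomially bounded integer costs on the edges, it returns a popular matching of minimum cost, and hence it can also return one of maximum size. For unit capacities we give in addition a combinatorial $O(\sqrt n\,m)$ time algorithm (Theorem~\ref{thm:unit}), which matches the unweighted bound of Abraham et al. Neither bound depends on the magnitude of the weights. They enter only through $O(m+n\log n)$ additions, subtractions and comparisons, each counted as one step; all other numbers have $O(\log n)$ bits.

The approach has two parts. Applicants are considered from heaviest to lightest, and each asks for the best jobs that heavier applicants have not used up. The \emph{level} of a job records when it is used up. In Section~\ref{sec:prune} we show that, once the levels are known, one maximum matching and one minimum cost flow finish the work. The real obstacle is computing the levels, which is an online matching problem. Section~\ref{sec:unit} solves it with augmenting paths. Section~\ref{sec:general} solves it without maintaining a matching at all. There we approximately minimize a convex function in which every job has a height, and a job is used up exactly when its height is large. An arriving edge adds only $O(\log m)$ to the function, so all $k$ rounds are paid for from a single budget of $O(m\log m)$.

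\subsection{Related work}

Manlove and Sng \cite{MS06} studied unweighted popular matchings with capacities. They later allowed weights as well \cite{SM10}, solving the case of strict lists in $O(\sqrt{C}\,|A|+m)$ time, where $C$ is the total capacity. Recently Iwamasa et al.\ \cite{IKMT26} gave a polynomial time algorithm for weighted applicants with strict lists under a general matroid constraint. Section~\ref{sec:prune} owes its outline to Mestre \cite{M14}: first jobs, job labels and pruning are his ideas, and for unit capacities Lemma~\ref{lem:structure}(a) is his. We define the labels so that each edge is examined only a constant number of times, and we justify them by linear programming duality, a tool used for popular matchings in \cite{KMN11,KKMSS22} among others.

Bosek et al.\ \cite{BLSZ14} showed how to maintain a maximum matching in $O(\sqrt n\,m)$ total time when one side of the graph arrives online; see also Bernstein et al.\ \cite{BHR19}. Section~\ref{sec:unit} uses the algorithm of Bosek et al.\ as a subroutine. In the same model our Theorem~\ref{thm:online} maintains the exact size of a maximum matching, though not the matching itself, in almost-linear total time.

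Section~\ref{sec:general} relies on the min-ratio cut data structure of van den Brand et al.\ \cite{BCKLMPS24}, and we take from them the method of decreasing a barrier function along cuts. The idea of reading exact combinatorial information off the variables of a barrier method appears in the dynamic algorithms for strong components of \cite{CKLMP24,BCKLMPS24}. The same data structure was used by Li \cite{L26} and by Li and Wice \cite{LW26} for maximum flow, and by Cui et al.\ \cite{CLMW26} for dynamic shortest paths. Our contribution is the choice of a function that absorbs vertex arrivals cheaply and identifies the used-up jobs after every arrival.

\section{Pruning the instance}\label{sec:prune}

We begin by normalizing the input. Lower each capacity to at most the degree of the job. Then add a single \emph{last resort} job $\ell$ of capacity $|A|+1$, in a tie class of its own at the end of every list. The number of edges and the total capacity are now $O(m)$. Matchings of the original instance correspond, with the same votes, to matchings of the new one that cover all applicants. We call these \emph{assignments}.

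Let $N$ be a matching in a bipartite graph $G$ of applicants and jobs. We write $N(x)$ for the job of applicant $x$, and call $x$ \emph{free} if there is none. A job $p$ is \emph{full} if $c(p)$ applicants are matched to it, and \emph{open} otherwise. A job is \emph{critical} in $G$ if it is full in every maximum matching, and an applicant is critical if no maximum matching leaves it free. Let $K(G)$ be the set of critical jobs. The directed graph $G(N)$ has an arc from each applicant to each of its neighbors, and an arc from each job to each applicant matched to it.

The next lemma collects standard facts about alternating paths \cite{S03}. The version with capacities is obtained by splitting each job $p$ into $c(p)$ copies, and part (c) is immediate from (a).

\begin{lemma}\label{lem:standard}
The matching $N$ is maximum if and only if no free applicant reaches an open job in $G(N)$. If $N$ is maximum, then
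\begin{enumerate}
\item[(a)] a job is non-critical if and only if it reaches an open job (possibly itself);
\item[(b)] an applicant is non-critical if and only if it is reached from a free applicant (possibly itself);
\item[(c)] if $N(x)$ is a critical job, then so is every neighbor of $x$.
\end{enumerate}
\end{lemma}

We also need to know how the critical jobs evolve. Suppose the jobs are fixed and applicants $x_1,x_2,\ldots$ arrive one by one, $x_t$ having the neighbors $S_t$. Let $Q_t$ be the graph after $t$ arrivals. In the \emph{trimmed graph} $Q'_t$, each $x_j$ with $j\le t$ keeps only the neighbors $S_j\setminus K(Q_{j-1})$, and is left out if this set is empty.

\begin{lemma}\label{lem:trim}
For every $t\geq 1$:
\begin{enumerate}
\item[(a)] $K(Q_{t-1})\subseteq K(Q_t)$;
\item[(b)] $Q'_t$ has a matching that covers all its applicants, and this matching is maximum in $Q_t$;
\item[(c)] $K(Q'_t)=K(Q_t)$.
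\end{enumerate}
\end{lemma}

\begin{proof}
We use induction, starting from the fact that (b) and (c) hold for $t=0$. Let $N$ be the matching given by (b) for $t-1$. Let $W$ consist of $K(Q_{t-1})$ and the applicants that $N$ matches to these jobs. By Lemma~\ref{lem:standard}(c) no arc of $Q_t(N)$ leaves $W$, and $W$ contains no open job.

If $S_t\subseteq K(Q_{t-1})$, then $x_t$ reaches no open job. Since no arc enters $x_t$, the matching $N$ is still maximum, and we let $N_t=N$. Otherwise, by (c) for $t-1$, applicant $x_t$ reaches an open job in $Q'_t(N)$. Augment along such a path to get $N_t$. This matching covers the applicants of $Q'_t$, and it is maximum in $Q_t$ because one arrival adds at most one to the maximum size. This proves (b).

The augmenting path, if there was one, avoids $W$. So $W$ still has no open job and no outgoing arc in $Q_t(N_t)$, which proves (a). By (a), every edge of $Q_t$ that is missing from $Q'_t$ ends in $K(Q_t)$, and so lies on no path of $Q_t(N_t)$ that leads to an open job. Thus the same jobs reach an open job in $Q_t(N_t)$ and in $Q'_t(N_t)$, which proves (c).
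\end{proof}

Let $w_1>\cdots>w_k$ be the distinct weights and set $w_{k+1}=0$. Let $C_i$ be the set of applicants of weight $w_i$, and write $C_{\le i}=C_1\cup\cdots\cup C_i$.

\begin{definition}
Let $G_0$ be the graph with all the jobs and no applicants, and let $K_0=\emptyset$. For $i=1,\ldots,k$ and $x\in C_i$, the set $f(x)$ of \emph{first jobs} of $x$ consists of the best jobs on the list of $x$ that lie outside $K_{i-1}$. The graph $G_i$ is obtained from $G_{i-1}$ by adding each $x\in C_i$ with edges to $f(x)$, and $K_i=K(G_i)$.
\end{definition}

The job $\ell$ is never full, so $f(x)$ is never empty. Lemma~\ref{lem:trim}(a) gives $K_0\subseteq K_1\subseteq\cdots\subseteq K_k$.

\begin{definition}
The \emph{level} of a job $p$ is the least $i$ with $p\in K_i$, or $k+1$ if there is no such $i$. The level of an applicant $x$ is the largest level of a job in $f(x)$. For $1\le i\le k$, the \emph{block} $B_i$ consists of the applicants and jobs of level $i$ and the edges $(x,p)$ between them with $p\in f(x)$.
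\end{definition}

An applicant in $C_j$ has level at least $j$, so $B_i$ is a subgraph of $G_i$. Different blocks share no vertex. From Lemma~\ref{lem:standard}(c) we get the following.

\begin{observation}\label{obs:block}
Every maximum matching of $G_i$ fills the jobs of level $i$, and uses only edges of $B_i$ to do so. In particular, the maximum matchings of $B_i$ are those that fill all its jobs.
\end{observation}

Let $N$ be a maximum matching of $B_i$. Call a job of $B_i$ \emph{contested} if it is reached from a free applicant in $B_i(N)$, and \emph{uncontested} otherwise. By Lemma~\ref{lem:standard}(b) the contested jobs are the neighbors of the non-critical applicants of $B_i$, so the notion does not depend on $N$. By the same lemma, the critical applicants of $B_i$ are exactly those that $N$ matches to uncontested jobs. Let $B_i^\circ$ be the subgraph of $B_i$ induced by the critical applicants and the uncontested jobs. For an uncontested job $p$, let $R(p)$ be the set of applicants that $p$ reaches in $B_i^\circ(N)$.

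\begin{lemma}\label{lem:reach}
The set $R(p)$ does not depend on the choice of $N$.
\end{lemma}

\begin{proof}
Let $X$ be the applicants and $Y$ the jobs that $p$ reaches in $B_i^\circ(N)$. Then $X$ is the set of applicants that $N$ matches to $Y$, so $|X|=\sum_{q\in Y}c(q)$. Moreover, all neighbors of $X$ in $B_i^\circ$ lie in $Y$. Another maximum matching $N'$ of $B_i$ matches all of $X$ within $B_i^\circ$, and therefore fills $Y$ with $X$. Hence no arc of $B_i^\circ(N')$ leaves $X\cup Y$, and $p$ reaches no applicant outside $X$. Exchanging $N$ and $N'$ gives the opposite inclusion.
\end{proof}

For jobs $p$ and $q$ on the list of $x$, let $v_x(q,p)$ be $w(x)$, $0$ or $-w(x)$ according to whether $x$ finds $q$ better than, as good as, or worse than $p$. The jobs in $f(x)$ are tied, so we may also write $v_x(q,f(x))$. The procedure {\sc prune} in Figure~\ref{fig:prune} gives every job $p$ a label $\lambda(p)$ and uses the labels to discard edges. A minimum over the empty set is $\infty$.

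\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
{\sc prune}$(H)$
\begin{algorithmic}[1]
\State $\lambda(p)\gets 0$ for every job $p$ of level $k+1$
\For{$i=1$ to $k$}
  \For{each applicant $x$ of level $i$}
    \State $\beta(x)\gets\min\{\lambda(q)-v_x(q,f(x)) : (x,q)\in E,\ q\in K_{i-1}\}$
  \EndFor
  \State $\lambda(p)\gets w_i$ for every contested job $p$ of $B_i$
  \State $\lambda(p)\gets\min\{w_i,\ \min_{x\in R(p)}\beta(x)\}$ for every uncontested job $p$ of $B_i$
\EndFor
\For{each edge $(x,p)$}
  \State prune $(x,p)$ if $\lambda(q)<\lambda(p)+v_x(q,p)$ for some $q$ on the list of $x$
\EndFor
\end{algorithmic}
\end{minipage}}
\caption{Labeling the jobs and pruning the edges.\label{fig:prune}}
\end{figure}

\begin{theorem}\label{thm:char}
If some label is negative, there is no popular assignment. Otherwise, an assignment is popular if and only if it uses no pruned edge and fills every job whose label is positive.
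\end{theorem}

As an illustration, take the unit-capacity example of \cite{M14}. Applicants $x_1,\ldots,x_4$ have weights $7,4,2,2$ and strict lists $(p_1,p_2,p_3)$, $(p_1,p_3,p_4)$, $(p_3,p_1,p_4,p_5)$ and $(p_1,p_4,p_5)$. The jobs $p_1,p_3,p_4$ have levels $1,2,3$ and labels $7,3,2$, and only $p_4$ is contested. The edge $(x_3,p_4)$ is pruned because $\lambda(p_3)<\lambda(p_4)+w(x_3)$. The only assignment that meets the conditions of the theorem gives $p_1,p_3,p_5,p_4$ to $x_1,x_2,x_3,x_4$, respectively.

To prove Theorem~\ref{thm:char} we view the labels as prices. We say that $\pi:J\to\mathbb{R}_{\ge0}$ \emph{certifies} an assignment $M$ if every job with $\pi(p)>0$ is full in $M$ and
\begin{equation}\label{eq:price}
\pi(q)\ \ge\ \pi(M(x))+v_x(q,M(x))\qquad\text{for all }(x,q)\in E.
\end{equation}
The theorem says that $M$ is popular if and only if $\lambda$ certifies $M$. It follows from Lemmas~\ref{lem:dual} and~\ref{lem:certify}; the two lemmas in between prepare for the latter.

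\begin{lemma}\label{lem:dual}
An assignment $M$ is popular if and only if some $\pi$ certifies it.
\end{lemma}

\begin{proof}
Give the edge $(x,q)$ the profit $v_x(q,M(x))$. The profit of an assignment is then its satisfaction with respect to $M$, so $M$ is popular exactly when it has maximum profit. The polytope defined by $z\ge0$, $\sum_q z_{xq}=1$ and $\sum_x z_{xq}\le c(q)$ is integral. By complementary slackness, $M$ has maximum profit if and only if there are numbers $a_x$ and $\pi(q)\ge 0$ such that $\pi$ vanishes on open jobs and $a_x+\pi(q)\ge v_x(q,M(x))$ on every edge, with equality on $M$. The equalities say that $a_x=-\pi(M(x))$, and the inequalities then become \eqref{eq:price}.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $\pi$ certify $M$, and let $M_i$ be the set of edges of $M$ in $G_i$. For $0\le i\le k$:
\begin{enumerate}
\item[(a)] $M_i$ is a maximum matching of $G_i$;
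\item[(b)] $\pi(p)\le w_{i+1}$ for every job $p\notin K_i$;
\item[(c)] if $x\in C_{\le i}$ and $M(x)\notin f(x)$, then $\pi(M(x))=0$ and $\pi(q)=w(x)$ for all $q\in f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell$ is open, $\pi(\ell)=0$. Taking $q=\ell$ in \eqref{eq:price} shows that $\pi(M(x))\le w(x)$ for every $x$. A job of positive price is matched to someone, so no price exceeds $w_1$. This settles the case $i=0$.

Let $i\ge1$ and assume the lemma for $i-1$. For (c) it remains to consider $x\in C_i$ with $M(x)\notin f(x)$. The jobs in $K_{i-1}$ are filled by $M_{i-1}$, so $M(x)\notin K_{i-1}$. Hence $x$ prefers each $q\in f(x)$ to $M(x)$, and
\[ w_i\ \ge\ \pi(q)\ \ge\ \pi(M(x))+w_i . \]
Both inequalities must be tight, with $\pi(M(x))=0$, which proves (c).

Now let $T=\{p:\pi(p)>w_{i+1}\}$. The jobs of $T$ are full in $M$. If $M(x)\in T$, then $w(x)>w_{i+1}$, so $x\in C_{\le i}$. Furthermore $M(x)\in f(x)$ by (c), and $f(x)\subseteq T$ by \eqref{eq:price}. Thus the jobs of $T$ are full in $M_i$, and in $G_i(M_i)$ they reach no job outside $T$. By (c), an applicant of $G_i$ that is free in $M_i$ also has all its first jobs in $T$. Lemma~\ref{lem:standard} now shows that $M_i$ is maximum and that $T\subseteq K_i$. These are (a) and (b).
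\end{proof}

\begin{lemma}\label{lem:dominate}
If $\pi$ certifies $M$, then $\pi(p)\le\lambda(p)$ for every job $p$. Equality holds when $p$ is contested or has level $k+1$.
\end{lemma}

\begin{proof}
On level $k+1$ both sides are zero, by Lemma~\ref{lem:structure}(b). We treat the levels $i\le k$ by induction. By Lemma~\ref{lem:structure}(a) and Observation~\ref{obs:block}, for every $j\le k$ the jobs of level $j$ are filled in $M$ by edges of $B_j$. In particular, the restriction $N$ of $M$ to $B_i$ is a maximum matching of $B_i$. The jobs of $B_i$ have price at most $w_i$, by Lemma~\ref{lem:structure}(b) for $i-1$. Prices never decrease along a path of $B_i(N)$: if $p,x,q$ are consecutive on the path, then $p=M(x)$ and $p,q\in f(x)$, so \eqref{eq:price} gives $\pi(q)\ge\pi(p)$.

Suppose the applicant $x$ of $B_i$ is free in $N$. Then $M(x)$ belongs to no block, so it has level $k+1$ and is not in $f(x)$. By Lemma~\ref{lem:structure}(c), the jobs in $f(x)$ have price $w(x)\ge w_i$. It follows that every contested job has price exactly $w_i$, which is its label.

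Finally, let $p$ be uncontested, let $x\in R(p)$, and let $q\in K_{i-1}$ be on the list of $x$. By Lemma~\ref{lem:reach} there is a path from $p$ to $x$ in $B_i(N)$, and its last job is $M(x)\in f(x)$. Using \eqref{eq:price} and the inductive hypothesis,
\[ \pi(p)\ \le\ \pi(M(x))\ \le\ \pi(q)-v_x(q,f(x))\ \le\ \lambda(q)-v_x(q,f(x)). \]
So $\pi(p)\le\beta(x)$ for all $x\in R(p)$, and therefore $\pi(p)\le\lambda(p)$.
\end{proof}

\begin{lemma}\label{lem:certify}
If some $\pi$ certifies $M$, then so does $\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dominate} we have $\lambda\ge\pi\ge0$. A job with a positive label is in $K_k$, so it is full by Lemma~\ref{lem:structure}(a). It remains to check \eqref{eq:price} for $\lambda$ at an edge $(x,q)$. Let $p=M(x)$. If $\lambda(p)=\pi(p)$, the inequality is inherited from $\pi$. Otherwise $p$ is an uncontested job of some block $B_i$. Then $x$ has level $i$, $p\in f(x)$ and $x\in R(p)$.

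If $q\in K_{i-1}$, then $\lambda(p)\le\beta(x)\le\lambda(q)-v_x(q,p)$, as required. Suppose $q\notin K_{i-1}$. Since $x\in C_{\le i}$, the job $q$ is either worse than $p$ or in $f(x)$. If it is worse, then $\lambda(p)+v_x(q,p)\le w_i-w(x)\le0\le\lambda(q)$. If it is in $f(x)$, then its level is exactly $i$ and we need $\lambda(q)\ge\lambda(p)$. For contested $q$ this holds because $\lambda(q)=w_i$. For uncontested $q$ it holds because $p$ reaches $q$ through $x$, so that $R(q)\subseteq R(p)$.
\end{proof}

\subsection{Implementation}

Assume the levels of the jobs are known. Scanning the lists gives the first jobs and the blocks in $O(m)$ time. The blocks are disjoint, so one maximum matching computation in their union serves all of them, and one graph search finds the contested jobs. Each $\beta(x)$ is computed once, in time proportional to the degree of $x$. The sets $R(p)$ are never listed: we contract the strong components of $B_i^\circ(N)$ and propagate the minimum of $\beta$ in reverse topological order. To prune the edges of a tie class we need only the smallest label in it, above it and below it, and two passes over the list provide these. Apart from the matching computation, {\sc prune} takes $O(m)$ time.

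The assignments described by Theorem~\ref{thm:char} are the integral flows of the following network. Every applicant supplies one unit and may send it along an unpruned edge. A job $p$ with a positive label demands $c(p)$ units. Every other job $p$ may pass up to $c(p)$ units to a sink, which demands the rest of the supply. Maximum flows and minimum cost flows with polynomially bounded integer data can be computed deterministically in $m^{1+o(1)}$ time \cite{BCKLPPSS23}. Edges to $\ell$ cost zero, and giving all other edges cost $-1$ yields a popular matching of maximum size.

With unit capacities the algorithm of Hopcroft and Karp \cite{HK73} is enough. It handles the blocks, none of which contains $\ell$. Next, remove $\ell$ from the pruned graph. We need a matching that covers the set $A^*$ of applicants whose edge to $\ell$ was pruned and the set $J^*$ of jobs with a positive label. Find one matching that covers $A^*$ and one that covers $J^*$; if either is missing there is no popular matching. By the theorem of Mendelsohn and Dulmage \cite{MD58}, their union contains a matching that covers $A^*\cup J^*$, and it is found in linear time by going through the paths and cycles of the union. Finally, augment this matching to maximum size, which uncovers no vertex.

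\begin{lemma}\label{lem:finish}
Given the levels of the jobs, we can find a popular matching of minimum cost, or decide that there is none, in $m^{1+o(1)}$ time. With unit capacities we can do the same for a popular matching of maximum size, combinatorially, in $O(\sqrt n\,m)$ time.
\end{lemma}

\section{Unit capacities}\label{sec:unit}

We turn to computing the levels, first in the case where all the original jobs have capacity one. In this section we ignore $\ell$ and its edges. This is harmless, because in every $G_i$ the job $\ell$ and its neighbors form a component of their own. We use the following result.

\begin{theorem}[Bosek et al.\ \cite{BLSZ14}]\label{thm:blsz}
Suppose one side of a bipartite graph is given and the vertices of the other side arrive online with their edges. A maximum matching can be maintained, by augmenting along a path from each new vertex whenever possible, in $O(\sqrt n\,m)$ total time, where $n$ and $m$ count the vertices and edges of the final graph.
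\end{theorem}

This algorithm does not tell us which jobs are critical. We can test a set of jobs by submitting a vertex adjacent to them, but a successful test changes the graph. Moreover, the first jobs of $x\in C_i$ depend on $K_{i-1}$, while other members of $C_i$ may already have made more jobs critical. We get around this by working out afterwards when a job became critical. Let $Q$ be the graph submitted so far and let $N$ be the current matching.

\begin{lemma}\label{lem:date}
A critical job $p$ of $Q$ became critical upon the arrival of the latest submitted vertex that it reaches in $Q(N)$. The set of vertices that $p$ reaches has not changed since then.
\end{lemma}

\begin{proof}
Say $p$ became critical when the $t$th vertex $x_t$ arrived, and let $Q_t$ and $N_t$ be the graph and matching just after that arrival. Let $W$ be the set that $p$ reaches in $Q_t(N_t)$. It has no open job and no outgoing arc, and later arrivals add no arc leaving it. So no later augmenting path enters $W$, and $p$ reaches exactly $W$ from then on. It remains to show that $x_t\in W$.

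The critical set changed at time $t$, so by Lemma~\ref{lem:trim} the matching grew and $x_t$ is matched. Removing the edge of $x_t$ from $N_t$ leaves a maximum matching of $Q_{t-1}$. If $x_t\notin W$, then under this matching $W$ still has no open job and no outgoing arc. This would make $p$ critical in $Q_{t-1}$, a contradiction.
\end{proof}

The procedure {\sc levels-unit} in Figure~\ref{fig:unit} tags each submitted vertex with the index of the current weight. When a submission fails, that is, when the new vertex stays free, the procedure has discovered some critical jobs. It marks them using Lemma~\ref{lem:date}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
{\sc levels-unit}$(H)$
\begin{algorithmic}[1]
\For{$i=1$ to $k$ and each $x\in C_i$}
  \For{each tie class $T\ne\{\ell\}$ of $x$, from best to worst}
    \State $T'\gets$ the unmarked jobs of $T$
    \If{$T'\ne\emptyset$}
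      \State submit a new vertex with neighbors $T'$ and tag $i$
      \State {\bf if} it gets matched {\bf then} go on to the next applicant
      \State mark each unmarked job reached from $T'$ with the largest tag it reaches
    \EndIf
    \State {\bf if} some job of $T$ has mark $i$ {\bf then} go on to the next applicant
  \EndFor
\EndFor
\State mark each unmarked critical job with the largest tag it reaches
\State mark all remaining jobs with $k+1$
\end{algorithmic}
\end{minipage}}
\caption{Computing the levels with unit capacities.\label{fig:unit}}
\end{figure}

\begin{invariant}\label{inv:unit}
Whenever the procedure finishes with an applicant, $Q$ has the same trimmed graph as the one obtained when the applicants handled so far arrive, in the same order, with edges to their first jobs. At all times, the mark of every marked job equals its level.
\end{invariant}

\begin{lemma}\label{lem:unit}
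The procedure {\sc levels-unit} maintains Invariant~\ref{inv:unit}.
\end{lemma}

\begin{proof}
Assume the invariant has held up to the turn of $x\in C_i$, and let $K=K(Q)$. By Lemma~\ref{lem:trim}, we have $K_{i-1}\subseteq K\subseteq K_i$, and each job of $K$ became critical upon a submission whose tag is the level of that job. A submission fails exactly when $T'\subseteq K$. In that case the trimmed graph is unchanged, the jobs marked in Line~7 lie in $K$, and their marks are correct by Lemma~\ref{lem:date}.

A tie class that is better than $f(x)$ is contained in $K_{i-1}$. Its submission, if any, fails, and all its marks are below $i$, so the procedure passes over it. If $f(x)=\{\ell\}$, there is nothing more to check. Otherwise the procedure reaches the class $T$ that contains $f(x)$. Both $T'$ and $f(x)$ are obtained from $T$ by removing jobs of $K$, so $T'\setminus K=f(x)\setminus K$. If this set is not empty, the submission succeeds, and both trimmed graphs gain a vertex with exactly these neighbors. If it is empty, neither trimmed graph changes. Then all of $T$ is marked by Line~8, and the jobs in $f(x)\subseteq K\setminus K_{i-1}$ have mark $i$. In both cases the turn of $x$ ends with the invariant restored.

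After the last applicant we have $K(Q)=K_k$, so the marks given in Lines~9 and~10 are correct too.
\end{proof}

\subsection{Implementation}

Sorting the applicants by weight takes $O(n\log n)$ time. There is at most one successful submission per applicant, and each failed submission marks a new job. Every edge of $H$ is submitted at most once. Thus $Q$ has $O(n)$ vertices and at most $m$ edges, and by Theorem~\ref{thm:blsz} the submissions take $O(\sqrt n\,m)$ time.

The search in Line~7 stops at jobs that are already marked. By Lemma~\ref{lem:date}, such a job reaches only marked jobs, and its mark is still the largest tag it reaches. The new marks are computed from the strong components of the newly explored part, in time linear in its size. The edges of a matched vertex are scanned only when its job is being marked, so all the searches together take $O(m)$ time. Lines~9 and~10 take $O(m)$ time by Lemma~\ref{lem:standard}(a). Combining this with Lemmas~\ref{lem:finish} and~\ref{lem:unit} gives our first bound.

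\begin{theorem}\label{thm:unit}
For unit capacities, arbitrary weights and lists with ties, a combinatorial algorithm finds a popular matching of maximum size, or decides that no popular matching exists, in $O(\sqrt n\,m)$ time.
\end{theorem}

\section{Arbitrary capacities}\label{sec:general}

To go faster we give up on maintaining a matching. The levels depend only on the critical jobs, and we show that these can be tracked directly.

\begin{theorem}\label{thm:online}
Suppose that jobs with capacities are given and applicants arrive online, each with at least one edge. Let $\mu$ be a known upper bound on the total capacity plus the number of edges that will arrive. There is a deterministic algorithm that reports, after every arrival, the jobs that have just become critical, and that runs in $\mu^{1+o(1)}$ total time.
\end{theorem}

The algorithm knows the critical jobs before each arrival, so it can work in the trimmed graph. By Lemma~\ref{lem:trim} this graph has the right critical jobs, its maximum matchings cover all its applicants, and the number of those applicants is the size of a maximum matching in the untrimmed graph. Until the end of the proof, applicants and edges are those of the trimmed graph.

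We may assume that $\mu$ is a power of two and at least $128$. Set
\[ L=\mu^3\qquad\text{and}\qquad P=\mu\,(3+\ln L), \]
so that $L>4\mu P$. Let $D$ be the directed graph on the applicants, the jobs and a new vertex $r$, with an arc $(x,p)$ for every edge and an arc $(r,p)$ for every job. It has at most $\mu$ arcs and is connected when directions are ignored. Every vertex $a$ has a \emph{height} $y_a$, and the \emph{slack} of an arc $e=(a,b)$ is $s_e=y_b-y_a$. Slacks will always be positive. Define
\begin{gather*}
\Lambda(y)=\sum_{p}c(p)\,(y_p-y_r)-\sum_x (y_x-y_r),\\
\Phi(y)=\Lambda(y)+\sum_e\varphi(s_e),\qquad\text{where}\quad \varphi(s)=\frac1s+\frac sL-\ln\frac sL .
\end{gather*}
We have $\varphi'(s)=1/L-h(s)$, where $h(s)=1/s+1/s^2$.

Let us explain why $\Phi$ is relevant. If $N$ is a maximum matching and $d_N(p)$ is the number of applicants it matches to $p$, then regrouping terms gives
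\begin{equation}\label{eq:linear}
\Lambda(y)=\sum_{e\in N}s_e+\sum_p\bigl(c(p)-d_N(p)\bigr)\,s_{(r,p)} .
\end{equation}
A job that some maximum matching leaves open is therefore expensive to lift. In contrast, the critical jobs and their applicants can be lifted together without changing $\Lambda$, and $\varphi$ rewards doing so until the slacks are very large. Since $t-\ln t\ge t/2$ for all $t>0$, we have $\varphi(s)\ge 1/s+s/(2L)$. Together with \eqref{eq:linear}, this yields the following.

\begin{observation}\label{obs:bounds}
If all slacks are positive, then $0\le\Lambda\le\Phi$. If in addition $\Phi\le P$, then $1/P\le s_e\le 2LP$ for every arc $e$, and $s_{(r,p)}\le P$ for every non-critical job $p$.
\end{observation}

We cannot afford to keep all slacks up to date. For each arc we store an earlier value $\sigma_e$ of its slack, and a number $u_e$ with $h(\sigma_e)\le u_e\le(1+\eps)h(\sigma_e)$. The parameter $0<\eps\le1/20$ will be fixed later. To \emph{refresh} an arc is to set $\sigma_e=s_e$ and recompute $u_e$.

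\begin{invariant}\label{inv:heights}
All slacks are positive, $\Phi\le P$, and $u_e\,|s_e-\sigma_e|\le\eps$ for every arc $e$.
\end{invariant}

Because $u_e\ge1/\sigma_e$, the last condition implies $|s_e-\sigma_e|\le\eps\sigma_e$. The stored numbers give an approximate gradient $g$ of $\Phi$, namely the vector for which
\begin{equation}\label{eq:gradient}
\sum_a g_a z_a=\Lambda(z)+\sum_{e=(a,b)}\Bigl(\frac1L-u_e\Bigr)(z_b-z_a)\qquad\text{for all vectors } z .
\end{equation}
Its entries add up to zero. For a vertex set $W$, let $g(W)=\sum_{a\in W}g_a$, and let $u(W)$ be the sum of $u_e$ over the arcs with exactly one end in $W$. We call the state \emph{balanced} if $g(W)\ge-u(W)/2$ for every $W$. The next two lemmas show that a balanced state reveals the critical jobs, and that a set with sufficiently negative $g(W)$ lets us decrease $\Phi$.

\begin{lemma}\label{lem:read}
Suppose Invariant~\ref{inv:heights} holds and the state is balanced. Then a job $p$ is critical if and only if $\sigma_{(r,p)}>2P$.
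\end{lemma}

\begin{proof}
If $p$ is non-critical, then $\sigma_{(r,p)}\le s_{(r,p)}/(1-\eps)\le2P$ by Observation~\ref{obs:bounds}.

For the converse, take a maximum matching, and let $W$ consist of the critical jobs and the applicants matched to them. These jobs are full, so the indicator vector $\mathbf 1_W$ satisfies $\Lambda(\mathbf 1_W)=0$. By Lemma~\ref{lem:standard}(c), no arc of $D$ leaves $W$. Hence \eqref{eq:gradient} gives
\[ -\frac{u(W)}2\ \le\ g(W)\ =\sum_{e\text{ enters }W}\Bigl(\frac1L-u_e\Bigr)\ \le\ \frac{\mu}{L}-u(W), \]
and so $u(W)\le2\mu/L$. If $p$ is critical, the arc $e=(r,p)$ enters $W$. Therefore $1/\sigma_e\le u_e\le 2\mu/L$, that is, $\sigma_e\ge L/(2\mu)>2P$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose Invariant~\ref{inv:heights} holds. Let $W$ and $\hat u>0$ satisfy $u(W)\le\hat u$ and $g(W)\le-10\eps\hat u$, and let $\eps/2\le\eta\hat u\le\eps$. Then adding $\eta$ to all heights in $W$ keeps the slacks positive and decreases $\Phi$ by at least $\eps^2$.
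\end{lemma}

\begin{proof}
Raise the heights continuously. Only arcs with exactly one end in $W$ change their slack, and for such an arc $u_e\eta\le\eps$. Throughout the motion its slack $s$ satisfies $|s-\sigma_e|\le2\eps/u_e\le2\eps\sigma_e$, and in particular it stays positive. As $\eps\le1/20$,
\[ 1-4\eps\ \le\ (1+2\eps)^{-2}\ \le\ \frac{h(s)}{h(\sigma_e)}\ \le\ (1-2\eps)^{-2}\ \le\ 1+5\eps . \]
It follows that $|h(s)-u_e|\le5\eps u_e$. The derivative of $\Phi$ in the direction $\mathbf 1_W$ is the right side of \eqref{eq:gradient} for $z=\mathbf 1_W$, with each $u_e$ replaced by $h$ of the current slack. It is therefore at most $g(W)+5\eps\,u(W)\le-5\eps\hat u$ during the whole motion. So $\Phi$ drops by at least $5\eps\eta\hat u\ge\eps^2$.
\end{proof}

To find suitable sets $W$, and to notice when a stored slack is out of date, we use the min-ratio cut data structure of van den Brand et al.\ \cite[Section~5]{BCKLMPS24}. Its interface is their Definition~5.2. As in \cite[Section~2.1]{L26}, we state it with the edge weights rescaled so that they may be smaller than one.

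\begin{theorem}[van den Brand et al.\ \cite{BCKLMPS24}]\label{thm:cut}
Consider an undirected graph with $O(\mu)$ vertices and edges, edge weights $u_e\in[1/U,U]$, a vertex vector $g$ with entries in $[-U,U]$ that sum to zero, and a vertex vector $y$, where $U=\mu^{O(1)}$. There is a deterministic data structure with a quality $\alpha=\mu^{o(1)}$ that, for a given threshold $\eps>0$, does the following.
\begin{enumerate}
\item[(a)] It supports inserting or deleting an edge, adding a number to one entry of $g$ while subtracting it from another, and querying an entry of $y$.
\item[(b)] After each update it provides numbers $\hat g\le0$ and $\hat u>0$ for an implicitly represented vertex set $W$, such that $\hat g=g(W)$, $\hat u\ge u(W)$, and $\alpha\,\hat g/\hat u\le g(W')/u(W')$ for all $W'$ with $u(W')>0$.
\item[(c)] Given $0<\eta\le1/\hat u$, it can \emph{toggle} $W$, that is, add $\eta$ to $y_a$ for all $a\in W$. It then reports a set of edges that includes every $e=\{a,b\}$ for which $u_e(y_b-y_a)$ has changed by at least $\eps$ since $e$ was inserted or last reported.
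\end{enumerate}
Initialization takes $\mu^{1+o(1)}$ time, and the amortized time is $\mu^{o(1)}$ per operation and per reported edge. Over $t$ toggles, at most $t\,\mu^{o(1)}/\eps$ edges are reported.
\end{theorem}

We take $\alpha$ to be a positive integer, set $\eps=1/(20\alpha)$, and store $D$, $u$, $g$ and $y$ in this structure, ignoring the directions of the arcs. Initially there are no applicants and no critical jobs, $y_r=0$, $y_p=1$ for every job, and all arcs are refreshed. Each arrival is handled by the procedure {\sc arrive} in Figure~\ref{fig:arrive}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
{\sc arrive}$(x,S)$
\begin{algorithmic}[1]
\State remove the critical jobs from the set $S$ of neighbors of $x$
\State {\bf if} $S=\emptyset$ {\bf then return}
\State add $x$ to $D$ with height $y_x=y_r-1$
\State add and refresh the arcs $(x,p)$ for $p\in S$, and update $g$
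\While{$\hat g\le-10\eps\hat u$}
  \State toggle $W$ by the largest power of two $\eta$ with $\eta\le\eps/\hat u$
  \State refresh the reported arcs and update $g$
\EndWhile
\State report as critical each job $p$ with $\sigma_{(r,p)}>2P$ that was not reported before
\end{algorithmic}
\end{minipage}}
\caption{Updating the critical jobs when an applicant arrives.\label{fig:arrive}}
\end{figure}

\begin{lemma}\label{lem:budget}
Invariant~\ref{inv:heights} holds every time Line~5 is reached, and Line~8 reports exactly the new critical jobs. Over all arrivals there are at most $P/\eps^2$ toggles.
\end{lemma}

\begin{proof}
We argue by induction along the execution. Note that $\varphi(s)\le2+\ln L$ for $1\le s\le L$. At the start $\Lambda$ equals the total capacity and every arc has slack one.

Line~3 increases $\Lambda$ by one and changes no existing slack. Each job $p\in S$ was non-critical just before the arrival. By Observation~\ref{obs:bounds}, the slack $s_{(r,p)}+1$ of the new arc $(x,p)$ lies between $1$ and $P+1\le L$. Thus every arc, initial or new, contributes at most $2+\ln L$ to $\Phi$ when it is created. The total capacity plus the number of applicants is at most $\mu$, and so is the number of arcs. Hence the initial value of $\Phi$, plus all the increases caused by arrivals so far, is at most $\mu+\mu(2+\ln L)=P$.

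By Lemma~\ref{lem:step}, a toggle keeps the slacks positive and decreases $\Phi$ by at least $\eps^2$. So $\Phi$ never exceeds $P$, and since $\Phi\ge0$ there are at most $P/\eps^2$ toggles. After a toggle, every arc with $u_e|s_e-\sigma_e|\ge\eps$ is reported, and Line~7 refreshes it. This restores the invariant.

When the loop ends, Theorem~\ref{thm:cut}(b) gives $g(W')/u(W')>-10\eps\alpha=-1/2$ whenever $u(W')>0$. If $u(W')=0$, then $W'$ contains all of $D$ or none of it, and $g(W')=0$. The state is therefore balanced, and Lemma~\ref{lem:read} applies.
\end{proof}

\subsection{Implementation}

The vertex set of the data structure can be fixed in advance. We keep $\mu$ spare vertices, isolated and with $g_a=0$, which affect neither $g(W)$ nor $u(W)$. An arriving applicant takes one of them. To give it the height required in Line~3, we record the difference between that height and the value held by the structure, and add this offset to all later queries. Offsets do not affect Theorem~\ref{thm:cut}(c), which concerns only changes in height.

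By \eqref{eq:gradient}, a new applicant $x$ moves one unit from $g_x$ to $g_r$. Creating an arc or changing its $u_e$ alters $g$ by opposite amounts at the two ends of the arc. A refresh thus consists of two height queries, the deletion and reinsertion of one edge, and one update of $g$. Line~8 needs to inspect only the arcs refreshed during the current call.

Next we check the sizes of the numbers. By Observation~\ref{obs:bounds}, every $\sigma_e$ lies in $[1/P,2LP]$, so $u$ and $g$ meet the requirements of Theorem~\ref{thm:cut} for some $U=\mu^{O(1)}$ that does not depend on $\eps$. At a toggle $g(W)<0$, so some arc crosses $W$, and $1/U\le\hat u\le|\hat g|/(10\eps)$. Hence each $\eta$ is a power of two between $\mu^{-O(1)}$ and $\mu^{O(1)}$, and the heights are represented exactly with $O(\log\mu)$ bits. The factor $1+\eps$ in the definition of $u_e$ lets us round it up to $O(\log\mu)$ binary places. The function $\Phi$ is never evaluated, and the proofs remain valid if $P$ is rounded up to the integer $\mu(3+\log_2L)$, for which $L>4\mu P$ still holds.

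By Lemma~\ref{lem:budget} there are $O(\alpha^2\mu\log\mu)=\mu^{1+o(1)}$ toggles. By Theorem~\ref{thm:cut} they cause $\mu^{1+o(1)}$ refreshes, and the arrivals themselves account for $O(\mu)$ further operations. Each operation takes amortized $\mu^{o(1)}$ time. This completes the proof of Theorem~\ref{thm:online}.

The levels are now easy to obtain. Sort the applicants by weight and start the algorithm of Theorem~\ref{thm:online} with $\mu=O(m)$. At the beginning of round $i$ the jobs reported so far form $K_{i-1}$. Compute $f(x)$ for all $x\in C_i$ by scanning their lists, and only then let these applicants arrive, each with edges to $f(x)$. The jobs reported during the round are those of level $i$, and the jobs never reported have level $k+1$. Lemma~\ref{lem:finish} does the rest.

\begin{theorem}\label{thm:main}
For arbitrary positive weights, lists with ties and arbitrary job capacities, a deterministic algorithm finds a popular matching, or decides that none exists, in $m^{1+o(1)}$ time. Within the same bound it finds a popular matching of maximum size, or one of minimum cost for any integer edge costs bounded in absolute value by a polynomial in $n$.
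\end{theorem}

\section{Conclusion}

We have shown that weighted popular matchings with ties can be found in almost-linear time, however many distinct weights there are. The $m^{o(1)}$ factor is inherited from dynamic cut structures and flow algorithms, and it is large. The sequential nature of the problem is confined to the computation of the levels, since everything else takes one maximum matching and one flow. We do not know whether the levels can also be found with a polylogarithmic number of calls to a static matching algorithm on graphs of size $O(m)$. Such a reduction would carry any future improvement for bipartite matching over to weighted popular matchings. It would also be interesting to strengthen Theorem~\ref{thm:online} so that it maintains a maximum matching explicitly.

\end{document}
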